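\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newcommand{\M}{\mathcal M}\newcommand{\Ol}{\mathcal O}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}\newcommand{\A}{\widehat A}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[The Herrera--Salamon formula from projective space]
{The Herrera--Salamon Verlinde Formula as an Integral over Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We give a short proof of Herrera and Salamon's
two-variable Verlinde formula. A change of variable in a residue transfers the
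Riemann--Roch integral from the moduli space of stable bundles to a projective
space, where the Euler sequence evaluates it.

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g=h+1\ge2$. The stable
rank~2 bundles on $\Sigma$ with a given determinant of odd degree form a
projective manifold $\M$ of dimension $3h$, whose Picard group has an ample
generator $L$ with $c_1(\M)=2c_1(L)$ \cite{R}. The Verlinde formula \cite{V}
gives the Hilbert polynomial of $L$. For hyperelliptic $\Sigma$, Desale and
Ramanan \cite{DR} embedded $\M$ in a Grassmannian, from which it inherits a
bundle $Q$ of rank $h$. The main theorem of Herrera and Salamon
\cite[Theorem~3.1]{HS} evaluates the Euler characteristics
\[V_h(p,q)=\chi(\M,\psi^{p-q}Q\otimes L^{q-1}),\qquad p,q\in\Z,\]
where $\psi^k$ is the $k$th Adams operator, and shows that they are odd in $p$.
The diagonal $p=q$ is the Verlinde formula.

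Their proof, the only one we know of, extends Szenes' treatment \cite{Sz} of
the diagonal case. A Koszul resolution moves the problem to a homogeneous space
of $SO(2h+4)$, where the Atiyah--Bott formula gives a sum of
$2^h\binom{h+2}2$ rational functions on a maximal torus. This sum is regrouped
into ratios of Vandermonde determinants, and its limit at the identity is found
from a lemma of \cite{Sz}. Other approaches to formulae of Verlinde type use
stable pairs \cite{Th2}, nonabelian localization \cite{JK} or wall-crossing for
parabolic bundles \cite{SzT,Tr}. They apply more widely, but need considerably
more geometry. The proof below starts from the embedding that defines $Q$, and
uses only Riemann--Roch and the Schubert basis. It involves no torus action or
limit, and assumes no case of the Verlinde formula and no intersection number
on $\M$.

In \S2 we record two standard facts: the description of $\M$ as a transverse
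zero locus in the ordinary Grassmannian $\Gr(h,2h+4)$, and the residue formula
for integrals over $\Gr(h,n)$. Such facts are routinely combined to study
varieties of linear subspaces \cite{DM,H1}, and we include their proofs for
completeness.

The theorem is proved in \S3. The point is that, after the substitution
$w=e^t+e^{-t}-2$, the residue for a Riemann--Roch integral over $\M$ is again
of Grassmannian type, with $n=h+1$. It is therefore an integral over $\CP^h$.
The variable $w$ and the generating function in the answer come from
\cite{Sz,HS}, and our passage to the odd part of a function corresponds to
their sum over sign changes. What we add is the reduction to $\CP^h$, which
holds for an arbitrary multiplicative class of $Q$. The two-variable formula
then follows by differentiating in a parameter.

In \S4, which is not needed for the main theorem, the same reduction yields the
intersection numbers and the two vanishing statements that are deduced from
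that theorem in \cite{HS}.

\section{Grassmannian preliminaries}

Let $\Gr(h,n)$ be the Grassmannian of $h$-dimensional subspaces of $\C^n$. We
write $Q$ for the dual of its tautological subbundle and $t_1,\dots,t_h$ for
the Chern roots of $Q$. Cohomology has complex coefficients throughout.

Take $\Sigma$ to be the double cover of $\CP^1$ branched at distinct points
$\omega_1,\dots,\omega_{2h+4}\in\C$. The theorem of \cite{DR} identifies $\M$
with the locus in $\Gr(h,2h+4)$ of subspaces on which both $\sum y_i^2$ and
$\sum\omega_iy_i^2$ vanish. It is thus the zero set of a section of
$S^2Q\oplus S^2Q$. The restriction of $Q$ to $\M$ is the bundle of \S1.

\begin{lemma}\label{tangent}
This section is transverse to zero. Consequently $\M$ is Poincar\'e dual to
$\prod_{i\le j}(t_i+t_j)^2$, its tangent bundle is given in K-theory by
\begin{equation}\label{T}
T=(2h+4)Q-Q\otimes Q^*-2S^2Q,
\end{equation}
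and $c_1(L)=t_1+\dots+t_h$.
\end{lemma}

\begin{proof}
Let $U\in\M$ and $D=\operatorname{diag}(\omega_i)$. A matrix $X$ determines a
tangent vector to the Grassmannian at $U$, along which the section has
derivative $(X+X^\top,\,DX+X^\top D)|_U$. A linear functional on
$S^2U^*\oplus S^2U^*$ is a pair $(A,B)$ of symmetric matrices with columns in
$U$. If it kills all these derivatives, then $\tr((A+BD)X)=0$ for all $X$, so
$BD=-A$ is symmetric. Thus $B$ commutes with $D$ and is diagonal. But $U$ is
isotropic for $\sum y_i^2$ and so contains no coordinate vector. Hence $B=0$
and $A=0$, which proves transversality.

The dual class of $\M$ is now the Euler class of $S^2Q\oplus S^2Q$, and
\eqref{T} holds because the Grassmannian has tangent bundle
$Q\otimes(\C^{2h+4}/Q^*)$. Finally, \eqref{T} gives
$c_1(T)=(2h+4-2(h+1))c_1(Q)=2c_1(Q)$.
\end{proof}

Let $\Res$ denote the residue at the origin, that is, the coefficient of
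$\prod dt_i/t_i$. The next formula is well known; see \cite[\S7]{M} or
\cite[Corollary~1]{H2}.

\begin{lemma}\label{grass}
For any symmetric power series $f(t_1,\dots,t_h)$,
\[\big\langle f,[\Gr(h,n)]\big\rangle
=\frac1{h!}\Res\ f\prod_{i\ne j}(t_i-t_j)\prod_i\frac{dt_i}{t_i^n}.\]
\end{lemma}

\begin{proof}
For a partition $\lambda$ with at most $h$ parts, put
$a_\lambda(t)=\det(t_i^{\lambda_j+h-j})$. By linearity we may take $f$ to be
the Schur polynomial $a_\lambda/a_0$. This represents the Schubert class of
$\lambda$ if $\lambda_1\le n-h$, and zero otherwise \cite[\S14.7]{F}. So the
left-hand side is $1$ if $\lambda$ is the rectangle $\rho=(n-h,\dots,n-h)$, and
$0$ if not. Since
$\prod_{i\ne j}(t_i-t_j)=(t_1\cdots t_h)^{h-1}a_0(t)a_0(t^{-1})$, the residue
is the constant term of $a_\lambda(t)a_\rho(t^{-1})$. This is $h!$ if
$\lambda=\rho$, and $0$ if not.
\end{proof}

\section{Residue calculations}

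All that we need about Adams operators is that $\ch(\psi^kQ)=\sum_ie^{kt_i}$
for every $k\in\Z$. In the notation of \cite{Sz,HS}, put
\[w=x+x^{-1}-2,\qquad F(w,p)=\frac{(x^p-x^{-p})(x-x^{-1})}{w}.\]
Then $F(w,p)$ is a polynomial in $w$, it is odd in $p$, and $F(0,p)=4p$.
Writing $[w^h]$ for the coefficient of $w^h$ in a power series, define
\[G_h(p,q)=[w^h]\,\frac{F(w,p)}{F(w,q)^2},\qquad q\ne0.\]

\begin{theo}[{\cite[Theorem~3.1]{HS}}]\label{main}
Suppose that $h\ge2$ and $p,q\in\Z$. If $q=0$ then $V_h(p,q)=0$, and otherwise
\[V_h(p,q)=4(-4q)^h\big(p(h+1)\,G_h(q,q)-q\,G_h(p,q)\big).\]
In all cases, $V_h(-p,q)=-V_h(p,q)$.
\end{theo}

\begin{corol}\label{trig}
If $q\ge1$ and $c$ are integers with $0\le c\le2+(h-1)/q$, then
\[V_h(cq,q)=c\sum_{j=1}^{2q-1}(-1)^{j+1}\big(h+1-(-1)^{j(c+1)}\big)
\left(\frac q{\sin^2(j\pi/2q)}\right)^h.\]
\end{corol}

Since $V_h(q,q)=h\,\chi(\M,L^{q-1})$, the case $c=1$ is the usual Verlinde
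formula. In genus~3, for example, it gives $\chi(\M,L)=16-4+16=28$. The
corollary is \cite[Corollary~3.1]{HS}, except that the upper limit of the sum
is misprinted as $q$ in the arXiv version.

We shall deduce the theorem from a single identity. If $\varphi$ is a function
holomorphic near $0$ and $E$ is a bundle with Chern roots $e_i$, write
$\varphi(E)=\prod_i\varphi(e_i)$. This class is multiplicative in exact
sequences. Set
\[x=e^t,\qquad s(t)=e^{t/2}-e^{-t/2},\qquad\text{so that}\quad w=s(t)^2.\]
Then $\A(\M)$ is the multiplicative class of $T$ defined by $t/s(t)$, and with
$w_i=s(t_i)^2$ we have
\begin{equation}\label{s}
s(t_i-t_j)\,s(t_i+t_j)=w_i-w_j,\qquad dw=s(2t)\,dt.
\end{equation}
On $\Gr(h,h+1)=\CP^h$ we write $R$ in place of $Q$. It is the quotient in the
Euler sequence
\begin{equation}\label{euler}
0\to\Ol(-1)\to\Ol^{h+1}\to R\to0.
\end{equation}

\begin{lemma}\label{key}
Let $\varphi$ be holomorphic near $0$, and define $\Phi$ by
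\[\Phi(w)=\big(\varphi(t)-\varphi(-t)\big)\frac{s(2t)}{w}.\]
Then
\begin{equation}\label{reduce}
\big\langle\varphi(Q)\A(\M),[\M]\big\rangle=\big\langle\Phi(R),[\CP^h]\big\rangle.
\end{equation}
If $\Phi(0)\ne0$, both sides are equal to
$(-1)^h\,\Phi(0)^{h+1}\,[w^h]\,\Phi(w)^{-1}$.
\end{lemma}

\begin{proof}
The expression defining $\Phi$ is even and holomorphic in $t$ near $0$, so it
is indeed a holomorphic function of $w=t^2+\cdots$. By \eqref{T},
\[\A(\M)=\prod_i\left(\frac{t_i}{s(t_i)}\right)^{2h+4}
\prod_{i\ne j}\frac{s(t_i-t_j)}{t_i-t_j}\;
\prod_{i\le j}\left(\frac{s(t_i+t_j)}{t_i+t_j}\right)^2.\]
Multiply this by $\varphi(Q)$ and by the dual class
$\prod_{i\le j}(t_i+t_j)^2$ of $\M$, and apply Lemma~\ref{grass} with $n=2h+4$.
The linear factors $t_i$, $t_i-t_j$ and $t_i+t_j$ all cancel. By the first
identity in \eqref{s}, the left-hand side of \eqref{reduce} is therefore
\[\frac1{h!}\Res\ \prod_{i\ne j}(w_i-w_j)
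\prod_i\frac{\varphi(t_i)\,s(2t_i)^2\,dt_i}{w_i^{h+2}}.\]
Every function here other than $\varphi(t_i)$ is even in $t_i$, so the residue
is unchanged if we replace $\varphi$ by its odd part. By the second identity in
\eqref{s}, the $i$th factor of the last product then becomes
$\frac12\Phi(w_i)\,dw_i/w_i^{h+1}$. As $t_i$ goes once round a small circle
about $0$, the variable $w_i$ winds twice round $0$, and this absorbs the factor
$\frac12$. We are left with the following residue in the variables $w_i$:
\[\frac1{h!}\Res\ \prod_i\Phi(w_i)\prod_{i\ne j}(w_i-w_j)
\prod_i\frac{dw_i}{w_i^{h+1}}.\]
By Lemma~\ref{grass} with $n=h+1$, this is the right-hand side of
\eqref{reduce}.

Finally, if $y$ is the hyperplane class of $\CP^h$, then \eqref{euler} gives
$\Phi(-y)\,\Phi(R)=\Phi(0)^{h+1}$. Dividing by $\Phi(-y)$ and taking the
coefficient of $y^h$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
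Apply Lemma~\ref{key} to
\[\varphi(t)=e^{qt}+\ep e^{pt},\qquad\text{for which}\qquad
\Phi(w)=F(w,q)+\ep F(w,p).\]
The pairing \eqref{reduce} is then a polynomial $P(\ep)$. The coefficient of
$\ep$ in $\varphi(Q)$ is
\[e^{q(t_1+\dots+t_h)}\sum_ie^{(p-q)t_i}=\ch(\psi^{p-q}Q\otimes L^q).\]
Since $\td(\M)=e^{c_1(L)}\A(\M)$, the Hirzebruch--Riemann--Roch theorem says
that $V_h(p,q)=P'(0)$.

If $q=0$ then $\Phi=\ep F(w,p)$. As $R$ has rank $h$, the polynomial $P$ is a
multiple of $\ep^h$, and $P'(0)=0$ because $h\ge2$. If $q\ne0$, then for small
$\ep$
\[P(\ep)=(-1)^h(4q+4\ep p)^{h+1}\,[w^h]\,\frac1{F(w,q)+\ep F(w,p)},\]
and so
\[P'(0)=(-1)^h\big(4p(h+1)(4q)^h\,G_h(q,q)-(4q)^{h+1}G_h(p,q)\big).\]
This is the stated formula, and it is odd in $p$ because $F(w,p)$ is.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{trig}]
As in \cite{Sz,HS}, apply the residue theorem on the $x$-sphere to
\[\frac{F(w,cq)}{F(w,q)^2}\,\frac{dw}{w^{h+1}}
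=\frac{x^{cq}-x^{-cq}}{(x^q-x^{-q})^2\,w^h}\,\frac{dx}x.\]
This form is regular at $0$ and $\infty$, since $0\le cq\le2q+h-1$, and its
residue at $x=1$ is $2G_h(cq,q)$. Its other poles are at most simple and lie at
$x=e^{\pi\sqrt{-1}\,j/q}$ for $1\le j\le2q-1$. At such a point
$w=-4\sin^2(j\pi/2q)$ and the residue is $(-1)^{jc}c/(2qw^h)$. Hence
\[4q(-4q)^h\,G_h(cq,q)
=-c\sum_{j=1}^{2q-1}(-1)^{jc}\left(\frac q{\sin^2(j\pi/2q)}\right)^h.\]
Now substitute this equation, and its case $c=1$, into Theorem~\ref{main}.
\end{proof}

\section{Further consequences}

The identities \eqref{s} also hold for $s(t)=t$ and $w=t^2$. With this choice
the class defined by $t/s(t)$ is $1$, and the proof of Lemma~\ref{key} gives,
word for word,
\begin{equation}\label{plain}
\big\langle\varphi(Q),[\M]\big\rangle=\big\langle\Phi(R),[\CP^h]\big\rangle,
\qquad\Phi(t^2)=\frac{2(\varphi(t)-\varphi(-t))}t,
\end{equation}
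with the same evaluation when $\Phi(0)\ne0$.

To express this in terms of Newstead's classes $\alpha,\beta,\gamma$ of degrees
$2,4,6$ \cite{N}, we quote Siebert and Tian's computation of the Chern classes
of $Q$ \cite[\S2]{ST}. With $\xi=\alpha\beta+2\gamma$, it shows that on $\M$
\begin{equation}\label{power}
\sum_it_i=\alpha,\qquad\sum_it_i^3=\xi,\qquad
\sum_it_i^{2k}=-\beta^k\quad(k\ge1).
\end{equation}
In particular $\prod_i(1-zt_i^2)=(1-z\beta)^{-1}$ for a parameter $z$.

\begin{theo}\label{numbers}
For all $m\ge0$ and $b\in\C$,
\[\big\langle e^{\alpha+b\xi}\beta^m,[\M]\big\rangle
=(-4)^h\,[t^{2h-2m}]\,\frac t{\sinh(t+bt^3)}.\]
\end{theo}

\begin{proof}
In \eqref{plain} take $\varphi(t)=(1-zt^2)e^{t+bt^3}$. Then
$\varphi(Q)=e^{\alpha+b\xi}/(1-z\beta)$ and
$\Phi(t^2)=4(1-zt^2)\sinh(t+bt^3)/t$, so that $\Phi(0)=4$. Compare coefficients
of $z^m$.
\end{proof}

The case $b=0$ is \cite[Theorem~4.1]{HS}. Expanding in $b$ determines all the
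pairings of monomials in $\alpha,\beta,\gamma$, with no induction on the genus.
These numbers were found by Thaddeus \cite{Th1} from the Verlinde formula, and
the use of $\xi$ to organize them goes back to Zagier \cite{Z}.

Herrera and Salamon end their paper by suggesting that the next result should
have a more direct proof. It comes down to the fact that \eqref{plain} depends
only on the odd part of $\varphi$.

\begin{prop}[{\cite[Proposition~4.1]{HS}}]
If $E=Q^*$ or $E=T^*-h$, then
$\big\langle\ch(E)e^\alpha\beta^m,[\M]\big\rangle=0$ for all $m\ge0$.
\end{prop}

\begin{proof}
Let $\eta$ be an even holomorphic function and take
$\varphi(t)=(1-zt^2)(e^t+\ep\eta(t))$. Then $\Phi$ is independent of $\ep$, and
the coefficient of $\ep z^m$ in \eqref{plain} reads
\[\Big\langle e^\alpha\beta^m\sum_ie^{-t_i}\eta(t_i),[\M]\Big\rangle=0.\]
The choices $\eta=1$ and $\eta=e^t+e^{-t}$ give the required vanishing for
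$E=Q^*$ and $E=\psi^2Q^*+h$. Since $2S^2Q=Q\otimes Q+\psi^2Q$, equation
\eqref{T} implies
\[T^*-h=Q^*\otimes(2h+4-Q-Q^*)-(\psi^2Q^*+h).\]
The result for $T^*-h$ follows, because $\ch(Q+Q^*)$ is a polynomial in $\beta$
by \eqref{power}.
\end{proof}

\end{document}
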